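\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\T}{\mathbb T}
\newcommand{\ii}{\mathrm i}

\begin{document}

\title{Curious extensions of the elliptic beta integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We embed Spiridonov's elliptic beta integral, and more generally the
type~I elliptic beta integral on the root system $A_{n-1}$, in a family of
non-hypergeometric integral evaluations with $n-1$ additional parameters.
The new integrals are attached to hyperplanes in a projective space of
theta functions, and the known ones correspond to a curve of special
hyperplanes. We derive them from a Cauchy-type formula for hypersurfaces of
any degree. We also extend in this way the Askey--Wilson integral and the
elliptic summations of Frenkel--Turaev and Rosengren. The terminating
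``curious'' summation of Guo and Schlosser is a limiting case.
\end{abstract}

\maketitle

\section{Introduction}

Spiridonov's elliptic beta integral \cite{Sp1}
\begin{equation}\label{ebeta}
\frac{(p;p)_\infty(q;q)_\infty}2\oint_{|y|=1}
\frac{\prod_{i=1}^6\Gamma(t_iy^{\pm1})}{\Gamma(y^{\pm2})}\,
\frac{dy}{2\pi\ii y}=\prod_{1\le i<j\le6}\Gamma(t_it_j),
\end{equation}
where $|t_i|<1$, $t_1\cdots t_6=pq$ and $\Gamma$ is the elliptic gamma
function (see Section~\ref{secpre} for the notation), heads the hierarchy of
hypergeometric beta integrals. The integrals of Euler and of Askey and
Wilson \cite{AW} are limits of it, and the Frenkel--Turaev summation
\cite{FT} follows from it by taking residues. Its extension to root systems
of type $A$ was conjectured by Spiridonov \cite{Sp2} and proved by Rains
\cite{Ra}.

Some identities low in this hierarchy admit an extra parameter which destroys
their hypergeometric character but keeps the closed form. The prototype is
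Abel's formula
\begin{equation}\label{abel}
(a+c)^N=\sum_{k=0}^N\binom Nk a(a+bk)^{k-1}(c-bk)^{N-k}.
\end{equation}
Schlosser \cite{S1,S2} found many further identities of this kind, which are
now called ``curious'', and Gasper and Schlosser \cite{GaS} obtained curious
extensions of Euler's beta integral. Using Krattenthaler's matrix inverse
\cite{Kr}, Guo and Schlosser \cite{GuS} reached very-well-poised series.
With $y_k=(1-bq^k)/(c-q^k)$, their Theorem~3.1 reads
\begin{multline}\label{gs}
\frac{(q/d;q)_N}{(ad;q)_N}(ad)^N=\sum_{k=0}^N
\frac{(1-bq^N)(1-aq^N/y_N)(1-y_kq^k)}{(1-bq^k)(1-aq^k/y_k)(1-y_k)}\\\times
\frac{(q^{-N},aq^N,ad/y_k;q)_k}{(q,ad,a/y_k;q)_k}\,
\frac{(a/y_k;q)_N}{(qy_k;q)_N}\,y_k^Nq^k .
\end{multline}
This is the $q$-Pfaff--Saalsch\"utz sum if $bc=1$, and it becomes the
very-well-poised ${}_6\phi_5$ sum if $b,c\to\infty$ with fixed ratio. Their
bilateral sums interpolate in the same unexpected way between Ramanujan's
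${}_1\psi_1$ sum and a very-well-poised ${}_4\psi_6$ sum.

These results leave two questions. How far up the hierarchy do curious
extensions exist, and where does the extra parameter come from? We know of no
published curious extension of the Askey--Wilson integral, of Jackson's
${}_8\phi_7$ sum, or of any elliptic identity. (The cubic theta extensions of
Jackson's sum in \cite{SY} are of a different nature.)

We show that curious extensions exist at the elliptic level, and in every
rank. Here is the one-dimensional case of our main result,
Theorem~\ref{main}. Let $a_i,b_i$ ($i=0,1,2$) lie in the unit disc, put
$A=a_0a_1a_2$, and assume $Ab_0b_1b_2=pq$ and $|A|>|p|$. The functions
\begin{equation*}
\ell_t=\theta(t\rho y)\,\theta(t\rho/y)\,\theta(t/A\rho^2),\qquad t\ne0,
\end{equation*}
of $\rho$ and $y$ span a space of dimension three. Let
$L=\sum_jc_j\ell_{t_j}$ be any element of this space near $\ell_A$, and let
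$\rho=\rho(y)$ be the root of $L=0$ near $1$. Then
\begin{multline}\label{cbeta}
(p;p)_\infty^3(q;q)_\infty\oint_{|y|=1}
\prod_{i=0}^2\Gamma\Big(a_i\rho y^{\pm1},\frac{b_iy^{\pm1}}\rho,
\frac{pa_i}{A\rho^2},Ab_i\rho^2\Big)\\\times
\frac{\theta(A\rho^3y^{\pm1})}{\Gamma(y^{\pm2})\,\rho\,\partial_\rho L}\,
\frac{dy}{2\pi\ii y}
=\frac{\prod_{i,j=0}^2\Gamma(a_ib_j)}
{\sum_jc_j\,\theta(t_j/a_0,t_j/a_1,t_j/a_2)}.
\end{multline}
For $L=\ell_A$ we have $\rho=1$ and recover \eqref{ebeta}. In general
$\rho(y)$ is not constant, and \eqref{cbeta} has six essential parameters
besides $p$ and $q$, against five in \eqref{ebeta}.

This also answers the second question. Up to a scalar, $L$ is a point of a
projective plane, in which the $\ell_t$ trace out a cubic curve. The
hypergeometric identity lives on the cubic, and the curious parameter moves
$L$ off it. In the limit which leads to \eqref{gs}, the cubic splits into a
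conic and a line. This is why \eqref{gs} has two different hypergeometric
specializations.

Section~\ref{secpre} collects notation, states the transformation of Rains on
which our integrals rest, and introduces the forms $L$. In
Section~\ref{secids} we first prove a Cauchy-type formula, from which we
deduce the curious $A_{n-1}$ elliptic beta integral and a curious
Askey--Wilson integral. We then prove, by a direct argument, a curious
extension of Rosengren's elliptic Jackson sum of type $A$, whose
one-dimensional case contains both the Frenkel--Turaev sum and \eqref{gs}.

We do not treat bilateral series, so the ${}_6\psi_6$ question raised in
\cite{GuS} is not addressed here. Nor do we know an analogue of
Theorem~\ref{main} for the root system $C_n$.

\section{Preliminaries}\label{secpre}

\subsection{Elliptic hypergeometric integrals}

Let $0<|p|,|q|<1$. We use the $q$-shifted factorials $(x;q)_k$ of \cite{GR},
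and write
\begin{gather*}
\theta(x)=\theta(x;p)=(x;p)_\infty(p/x;p)_\infty,\qquad
(x)_k=\prod_{j=0}^{k-1}\theta(xq^j),\\
\Gamma(x)=\prod_{j,k\ge0}\frac{1-p^{j+1}q^{k+1}/x}{1-p^jq^kx}.
\end{gather*}
Several arguments, or a sign $\pm$, indicate a product. We have
$\theta(px)=\theta(1/x)=-\theta(x)/x$, and
$\theta(x)\sim(1-x)(p;p)_\infty^2$ as $x\to1$. The relations
$\Gamma(qx)=\theta(x)\Gamma(x)$, $\Gamma(px)=\theta(x;q)\Gamma(x)$ and
$\Gamma(x,pq/x)=1$ give
\begin{gather}
\Gamma(x,p/x)=\frac1{\theta(x)},\qquad
\Gamma(x,q/x)=\frac1{\theta(x;q)},\label{g1}\\
\Gamma(px,p/x)=\frac{\theta(x;q)}{\theta(x)},\qquad
\Gamma(px)\,(x)_k=(-x)^kq^{\binom k2}\,\Gamma(pq^kx).\label{g2}
\end{gather}

We need the following version of a classical identity
(cf.~\cite[Sec.~4]{Ro}). If $w_1\cdots w_r=q^{r-1}t_1\cdots t_r$, then
\begin{equation}\label{pf}
\sum_{j=1}^rt_j^{1-r}\,\frac{\prod_{l=1}^r\theta(w_l/t_j;q)}
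{\prod_{l\ne j}\theta(t_l/t_j;q)}=0.
\end{equation}
Indeed, $f(t)=t^{1-r}\prod_l\theta(w_l/t;q)/\theta(t_l/t;q)$ satisfies
$f(qt)=f(t)$, and \eqref{pf} says that the residues of $f(t)\,dt/t$ on
$\mathbb C^*/q^{\mathbb Z}$ sum to zero.

An integral $\int$ over a torus is always taken with respect to the invariant
probability measure. For lists $\alpha=(\alpha_i)$ and $\beta=(\beta_i)$ of
equal length, put
\begin{equation*}
J_n(X;\alpha;\beta)=\kappa_n\int
\frac{\prod_i\prod_{j=1}^n\Gamma(\alpha_ix_j,\beta_i/x_j)}
{\prod_{j\ne l}\Gamma(x_j/x_l)}\,dx,\qquad
\kappa_n=\frac{(p;p)_\infty^{n-1}(q;q)_\infty^{n-1}}{n!}.
\end{equation*}
Here the torus is given by $x_1\cdots x_n=X$ and $|x_j|=|X|^{1/n}$, and we
assume $|\beta_i|<|X|^{1/n}<1/|\alpha_i|$.

Rains' transformation \cite[Thm.~4.1]{Ra}, with rescaled integration
variables, is the following statement. If both lists have length $n+r$ and
$\prod_i\alpha_i\beta_i=(pq)^r$, then
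\begin{equation}\label{rains}
J_n(X;\alpha;\beta)=\prod_{i,j}\Gamma(\alpha_i\beta_j)\;
J_r\big(X';(1/\alpha_i);(pq/\beta_i)\big),\qquad X'=X\prod_i\alpha_i,
\end{equation}
provided also $|pq/\beta_i|<|X'|^{1/r}<|\alpha_i|$. For $r=1$ this last
condition is automatic and no integration remains on the right. That case is
the $A_{n-1}$ elliptic beta integral, which is \eqref{ebeta} for $n=2$.

\subsection{Linear forms in theta functions}\label{secforms}

Let $n\ge2$, and let $a_0,\dots,a_n$ and $b_0,\dots,b_n$ satisfy
\begin{equation*}
AB=pq,\qquad\text{where}\quad A=a_0\cdots a_n,\quad B=b_0\cdots b_n.
\end{equation*}
For $x=(x_1,\dots,x_n)\in(\mathbb C^*)^n$ and $t\in\mathbb C^*$ define
\begin{equation*}
x_0=\frac1{Ax_1\cdots x_n},\qquad\ell_t(x)=\prod_{j=0}^n\theta(tx_j).
\end{equation*}
We single out the point $x^*=(1/a_1,\dots,1/a_n)$, for which $x_0^*=1/a_0$.

Let $V$ be the linear span of the functions $\ell_t$. A {\em form of degree
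$r$} is a function of $x$ given by a homogeneous polynomial of degree $r$ in
elements of $V$. The holomorphic functions $f$ on $\mathbb C^*$ with
$f(pt)=A(-t)^{-n-1}f(t)$ make up a space $\Theta$ of dimension $n+1$, and they
are precisely the scalar multiples of the functions $t\mapsto\ell_t(x)$. Hence
$V$ is the dual space of $\Theta$, with $\ell_t$ corresponding to evaluation
at $t$. Thus $\dim V=n+1$, and the equations $L(x)=0$ with $0\ne L\in V$
describe all hyperplanes of the projective space $\mathbb P(\Theta)$. Such an
$L$ vanishes identically on $x_0=1/t$ only if it is a multiple of $\ell_t$.

We call a radius $s>0$ {\em admissible} if
\begin{equation}\label{adm}
|b_i|<s<1/|a_i|\quad(0\le i\le n)\qquad\text{and}\qquad|A|s^{n+1}>|p|,
\end{equation}
and we write $\T_s$ for the torus $|x_1|=\dots=|x_n|=s$. The admissible radii
form an open interval, and they satisfy $|A|s^{n+1}<1$. Suppose that $s$ and
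$s'$ are admissible, $|t|=|A|s^n$ and $x\in\T_{s'}$. Then, for $1\le j\le n$
and $0\le i\le n$,
\begin{equation}\label{ann}
|p|<|tx_j|<1,\qquad|p|<|tx_0|<1/|p|,\qquad|p|<|t/a_i|<1.
\end{equation}
So $\ell_t$ vanishes on $\T_{s'}$ only where $x_0=1/t$, and
$\ell_t(x^*)\ne0$.

Finally, we introduce the weight
\begin{multline*}
W(x)=\prod_{i=0}^n\bigg(\Gamma(pa_ix_0,b_i/x_0)
\prod_{j=1}^n\Gamma(a_ix_j,b_i/x_j)\bigg)\\\times
\frac{\prod_{j=1}^n\theta(x_j/x_0)}{\prod_{1\le j\ne l\le n}\Gamma(x_j/x_l)}
\end{multline*}
and the constant
\begin{equation*}
C=\prod_{i,j=0}^n\Gamma(a_ib_j).
\end{equation*}
If $s$ is admissible, then on $\T_s$ all gamma functions in the numerator of
$W$ have arguments of modulus less than $1$, so $W$ is holomorphic near
$\T_s$. Moreover $|pq|<|a_ib_j|<1$, so $C$ is finite and nonzero.

\section{Some curious elliptic identities}\label{secids}

Our first result says that $W$ acts as a Cauchy kernel: integration against it
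returns the value at $x^*$ of a rational function of degree $-1$.

\begin{Theorem}\label{cauchy}
Let $s_1<s_2$ be admissible and $|A|s_1^n<|t|<|A|s_2^n$. Let $Q$ be a form of
degree $r\ge1$ which can be joined to $\ell_t^r$ by a path of forms of degree
$r$ having no zeros on $\T_{s_1}\cup\T_{s_2}$. Then $Q(x^*)\ne0$, and for every
form $M$ of degree $r-1$,
\begin{equation}\label{cauchygl}
(p;p)_\infty^2\,\kappa_n\bigg(\int_{\T_{s_2}}-\int_{\T_{s_1}}\bigg)
W(x)\frac{M(x)}{Q(x)}\,dx=C\,\frac{M(x^*)}{Q(x^*)}.
\end{equation}
\end{Theorem}

The hypothesis holds, for instance, if $|Q-\ell_t^r|<|\ell_t^r|$ on both tori.
Thus $Q$ ranges over an open set of forms of any degree. The case $Q=\ell_t$ is
equivalent to the $A_{n-1}$ elliptic beta integral.

\begin{proof}[Proof of Theorem~\ref{cauchy}]
Denote the left-hand side of \eqref{cauchygl} by $\Lambda(M/Q)$. In the first
three steps, $Q=\ell_{t_1}\cdots\ell_{t_r}$ with $|A|s_1^n<|t_j|<|A|s_2^n$.

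{\em Step 1: residues.} Assume that the $t_j$ are distinct. For nonnegative
integers $k=(k_0,\dots,k_n)$ with sum $r-1$, put $c_i=a_iq^{k_i}$ and
\begin{equation*}
M_k(x)=\prod_{i=0}^n\prod_{\nu=0}^{k_i-1}\ell_{a_iq^\nu}(x)
=\prod_{i,j=0}^n(a_ix_j)_{k_i}.
\end{equation*}
In $\Lambda(M_k/Q)$ we first integrate with $x_0$ fixed. By \eqref{ann}, the
result is a meromorphic function of $x_0$ in an annulus, with at most simple
poles at the points $1/t_j$. The torus $\T_{s_2}$ corresponds to the inner
boundary circle, and $dx_0/(x_0\theta(t_jx_0))$ has residue
$-(p;p)_\infty^{-2}$ at $1/t_j$. At this point the remaining factors of
$\ell_{t_j}$ cancel the theta functions in the numerator of $W$. We write the
factors $1/\theta(t_lx_i)$, for $l\ne j$ and $i\ge1$, as gamma functions by
\eqref{g1}. This gives $\Lambda(M_k/Q)=E_1+\dots+E_r$, where
\begin{multline}\label{Ej}
E_j=\frac{\prod_{i=0}^n\Gamma(pa_i/t_j,b_it_j)\,(a_i/t_j)_{k_i}}
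{\prod_{l\ne j}\theta(t_l/t_j)}\\\times
J_n\big(t_j/A;\,c_0,\dots,c_n,(t_l)_{l\ne j};\,
b_0,\dots,b_n,(p/t_l)_{l\ne j}\big).
\end{multline}
Both lists have length $n+r$, and the product of all their entries is
$(pq)^r$. For $r=1$, \eqref{rains} evaluates the integral as
$C\prod_i\Gamma(t_1/a_i,pq/b_it_1)$. By \eqref{g1} we obtain
\begin{equation}\label{r1}
\Lambda(1/\ell_{t_1})=\frac C{\prod_i\theta(t_1/a_i)}=\frac C{\ell_{t_1}(x^*)}.
\end{equation}

{\em Step 2: $\Lambda(M_k/Q)=0$ for $r\ge2$.} Fix $q$ and regard $p=AB/q$ as a
function of the $a_i$ and $b_i$. The sum $E_1+\dots+E_r$ is meromorphic on the
set of all $(a_i,b_i,t_j)$ for which the radii $|t_j/A|^{1/n}$ are admissible.
This set is defined by linear inequalities in the logarithms of the moduli, so
it is connected. It therefore suffices to treat generic points near
\begin{equation*}
|a_i|=|b_i|=\eta,\qquad|t_j|=\eta^{n+1},\qquad\text{where}\quad
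0<\eta^n<|q|^r.
\end{equation*}

We apply \eqref{rains} to \eqref{Ej}. The essential point is that
$X'=q^{r-1}t_1\cdots t_r$ does not depend on $j$. The radius $\sigma=|X'|^{1/r}$
is close to $|q|^{1-1/r}\eta^{n+1}$. Since $r\ge2$, it satisfies
\begin{equation*}
|qt_l|<\sigma<|t_l|,\qquad|pq/b_i|<\sigma<|c_i|
\end{equation*}
for all $l$ and $i$. Hence \eqref{rains} is applicable, and all $r$ transformed
integrals run over the same torus, given by $w_1\cdots w_r=X'$ and
$|w_l|=\sigma$. By \eqref{g1}, the $j$-th integrand is
$H(w)\prod_l\theta(w_l/t_j;q)$, where
\begin{equation*}
H(w)=\frac{\prod_{i,l}\Gamma(w_l/c_i,pq/b_iw_l)}
{\prod_{l\ne m}\Gamma(w_l/w_m)\prod_{l,m}\theta(w_l/t_m;q)}.
\end{equation*}
The $j$-th prefactor in \eqref{rains} is
\begin{equation*}
\prod_{i,i'}\Gamma(c_ib_{i'})\prod_{l\ne j}\prod_i\Gamma(pc_i/t_l,b_it_l)
\prod_{l,m\ne j}\Gamma(pt_l/t_m).
\end{equation*}
By \eqref{g2} we have, up to factors independent of $j$,
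\begin{gather*}
\prod_i\Gamma(pa_i/t_j)\,(a_i/t_j)_{k_i}\ \propto\
t_j^{1-r}\prod_i\Gamma(pc_i/t_j),\\
\prod_{l,m\ne j}\Gamma(pt_l/t_m)\ \propto\
\prod_{l\ne j}\frac{\theta(t_l/t_j)}{\theta(t_l/t_j;q)}.
\end{gather*}
So the gamma functions in \eqref{Ej} supply the missing factors with $l=j$, and
the theta functions of nome $p$ cancel. We are left with
\begin{equation*}
E_j\ \propto\ \int H(w)\,t_j^{1-r}\,
\frac{\prod_l\theta(w_l/t_j;q)}{\prod_{l\ne j}\theta(t_l/t_j;q)}\,dw.
\end{equation*}
These integrands sum to zero by \eqref{pf}.

{\em Step 3: arbitrary $M$.} Let $r\ge2$. Since $\ell_{a_i}(x^*)=0$, we have
$M_k(x^*)=0$. Hence \eqref{cauchygl} holds for $M=M_k$ by Step~2. It also holds
for $M=\ell_{t_2}\cdots\ell_{t_r}$, by \eqref{r1}. We claim that, for generic
parameters, these forms span all forms of degree $r-1$. The argument is that of
Newton interpolation on a lattice of hyperplanes (cf.~\cite{CGS}).

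Assume that none of the numbers $q^\nu$ ($\nu\ne0$) and $q^\nu a_i/a_j$
($i\ne j$), with $\nu\in\mathbb Z$, lies in $p^{\mathbb Z}$. Consider the
$\binom{n+r-1}n-1$ indices $k$ with $k_1+\dots+k_n>0$. Let $x^{(k)}$ be the
point with $x_i=q^{-k_i}/a_i$ for $i\ge1$, so that
$x_0=q^{k_1+\dots+k_n}/a_0$. Then $M_k(x^{(k')})=0$ whenever $k_i'<k_i$ for
some $i\ge1$, while $M_k(x^{(k)})\ne0$ by our assumption. By triangularity,
these $M_k$ are linearly independent. They all vanish at $x^*$, whereas
$\ell_{t_2}\cdots\ell_{t_r}$ does not. The space of forms of degree $r-1$ has
dimension at most $\binom{n+r-1}n$, so the claim follows.

Every $M$ is a linear combination of products $\ell_{u_1}\cdots\ell_{u_{r-1}}$.
For such a product, both sides of \eqref{cauchygl} are continuous in the $a_i$,
$b_i$ and $t_j$. We may therefore drop the assumptions that the parameters are
generic and the $t_j$ distinct. In particular, \eqref{cauchygl} holds for
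$Q=\ell_t^r$, for all $r$ and $M$.

{\em Step 4: arbitrary $Q$.} Let $Q=\ell_t^r-P$, where $|P|<|\ell_t^r|$ on both
tori and at $x^*$. The series
\begin{equation*}
\frac MQ=\sum_{\nu\ge0}\frac{MP^\nu}{\ell_t^{r(\nu+1)}}
\end{equation*}
converges uniformly there, and Step~3 applies to each term. Thus
\begin{equation*}
Q(x^*)\,\Lambda(M/Q)=C\,M(x^*)
\end{equation*}
for all $Q$ near $\ell_t^r$. The left-hand side is holomorphic on the open set
of forms $Q$ without zeros on the two tori, so the equation holds on the whole
component of $\ell_t^r$. The choice $M=\ell_t^{r-1}$ shows that
$Q(x^*)\ne0$ there.
\end{proof}

For $r=1$ the difference of the two integrals collapses onto the hyperplane
$Q=0$, and we obtain our main result. Let $Y$ be the $(n-1)$-dimensional torus
$|y_1|=\dots=|y_n|=1$, $y_1\cdots y_n=1$.

\begin{Theorem}\label{main}
Let $D$ be a closed disc with center $\rho_0$, all of whose points have
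admissible modulus. Put $t=A\rho_0^n$, and assume that $D$ contains no other
root of $A\rho^n=t$. Let $L\in V$ satisfy
\begin{equation}\label{rouche}
|L(\rho y)-\ell_t(\rho y)|<|\ell_t(\rho y)|\qquad
(\rho\in\partial D,\ y\in Y).
\end{equation}
Then for each $y\in Y$ the equation $L(\rho y)=0$ has a unique root
$\rho=\rho(y)$ in $D$, and
\begin{multline}\label{maingl}
\frac{(p;p)_\infty^{n+1}(q;q)_\infty^{n-1}}{(n-1)!}\int_Y
\frac{W(\rho y)}{\rho\,\partial_\rho L(\rho y)}\bigg|_{\rho=\rho(y)}dy\\
=\frac{\prod_{i,j=0}^n\Gamma(a_ib_j)}{L(1/a_1,\dots,1/a_n)}.
\end{multline}
\end{Theorem}

Condition \eqref{rouche} defines an open neighborhood of $\ell_t$ in $V$. For
$L=\ell_t$ we have $\rho(y)=\rho_0$ and
$\rho\,\partial_\rho L=n(p;p)_\infty^2\prod_{j\ge1}\theta(x_j/x_0)$, so
\eqref{maingl} is the $r=1$ case of \eqref{rains} with $X=\rho_0^n$. Up to
scalars the $\ell_t$ depend on one parameter and $L$ on $n$, which accounts for
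the $n-1$ new parameters. By Section~\ref{secforms}, $\rho(y)$ is constant only
if $L$ is a multiple of some $\ell_u$. The case $n=2$, $\rho_0=1$ is
\eqref{cbeta}.

\begin{proof}[Proof of Theorem~\ref{main}]
By \eqref{ann}, the only zero of $\rho\mapsto\ell_t(\rho y)$ in $D$ is a simple
zero at $\rho_0$. Rouch\'e's theorem shows that $\rho(y)$ exists and is unique
and simple. The left-hand side of \eqref{maingl} thus equals
\begin{equation*}
I(L)=n(p;p)_\infty^2\,\kappa_n\int_Y\oint_{\partial D}
\frac{W(\rho y)}{L(\rho y)}\,\frac{d\rho}{2\pi\ii\rho}\,dy.
\end{equation*}
This is holomorphic on the convex set \eqref{rouche}, so it is enough to prove
$L(x^*)I(L)=C$ for $L$ near $\ell_t$.

Choose admissible radii $s_1<|\rho_0|<s_2$, and apply Theorem~\ref{cauchy} with
$M=1$ and $Q=L$. We write
\begin{equation*}
\int_{\T_s}f(x)\,dx=\int_Y\oint_{|\rho|=s}f(\rho y)\,
\frac{d\rho}{2\pi\ii\rho}\,dy .
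\end{equation*}
Between the two circles, $L(\rho y)$ has exactly $n$ zeros, namely
$\omega\rho(\omega y)$ with $\omega^n=1$. As $dy$ is invariant under
$y\mapsto\omega y$, the $n$ residues have the same integral over $Y$. Hence
$I(L)=\Lambda(1/L)=C/L(x^*)$.
\end{proof}

In a suitable limit $p\to0$ the equation $L=0$ can be solved rationally. We
then get an Askey--Wilson integral in which $x\mapsto1/x$ is replaced by a
general M\"obius involution.

\begin{Theorem}\label{aw}
Let $0<|a|,|b|,|c|,|d|<1$, and write $y=(\tau+\sigma x)/(x-\sigma)$. For all
$(\sigma,\tau)$ in a neighborhood of $(0,1)$,
\begin{multline}\label{awgl}
\frac{(q;q)_\infty}2\oint_{|x|=1}
\frac{(x/y,\,y/x,\,qabxy,\,cd/xy;q)_\infty}
{(ax,ay,bx,by,c/x,c/y,d/x,d/y;q)_\infty}\,\frac{dx}{2\pi\ii(x-\sigma)}\\
=\frac{(abcd;q)_\infty}
{\big(1-\sigma(a+b)-\tau ab\big)\,(ac,ad,bc,bd;q)_\infty}.
\end{multline}
\end{Theorem}

The Askey--Wilson integral \cite{AW} is the case $\sigma=0$, $\tau=1$. The map
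$q^{-k}\mapsto y_k$ in \eqref{gs} is an involution of the same form.

\begin{proof}[Proof of Theorem~\ref{aw}]
In Theorem~\ref{cauchy} take $n=2$, $(a_1,a_2,b_1,b_2)=(a,b,c,d)$,
$a_0=\sqrt p$ and $b_0=q\sqrt p/abcd$. Fixed radii $s_1<1<s_2$ close to $1$
are admissible for small $p$. Put $X=x_1x_2$. We have
$\Gamma(pa_0x_0,b_0/x_0)=1/\Gamma(qabX,cd/X)$ and
$\Gamma(a_0b_0)=1/\Gamma(abcd)$. As $p\to0$, we have
$1/\Gamma(x)\to(x;q)_\infty$ and $\theta(x)\to1-x$, while $\Gamma(x\sqrt p)$
and $\theta(x\sqrt p)$ tend to $1$. Therefore
$C\to(abcd;q)_\infty/(ac,ad,bc,bd;q)_\infty$ and, uniformly on both tori,
\begin{gather*}
W\to W_0=\frac{(x_1/x_2,x_2/x_1,qabX,cd/X;q)_\infty}
{\prod_{j=1}^2(ax_j,bx_j,c/x_j,d/x_j;q)_\infty},\\
\ell_A\to1-\frac1X,\qquad
-\frac Au\,\ell_u\to\frac{(1-ux_1)(1-ux_2)}X\quad(u\text{ fixed}).
\end{gather*}
The last two limits also hold at $x^*$.

Fix three distinct nonzero values of $u$, and define $\varepsilon_u$ by
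\begin{equation*}
\sum_u\varepsilon_u(1-ux_1)(1-ux_2)=1-\tau-\sigma(x_1+x_2).
\end{equation*}
Let $Q=\ell_A-\sum_u\varepsilon_uA\ell_u/u$. If $(\sigma,\tau)$ is near $(0,1)$
and $p$ is small, then $|Q-\ell_A|<|\ell_A|$ on both tori. Letting $p\to0$ in
\eqref{cauchygl}, we find that the right-hand side of \eqref{awgl} equals
\begin{equation*}
\frac{(q;q)_\infty}2\bigg(\int_{\T_{s_2}}-\int_{\T_{s_1}}\bigg)
\frac{X\,W_0}{X-\tau-\sigma(x_1+x_2)}\,dx.
\end{equation*}
In both integrals we move $x_1$ to the unit circle. No pole is met, because
$|X|$ stays away from $1$. Taking the residue at
$x_2=(\tau+\sigma x_1)/(x_1-\sigma)$ gives the left-hand side of \eqref{awgl}.
\end{proof}

We turn to terminating sums. For $m\ge1$, let $U$ be the span of the symmetric
functions
\begin{equation*}
L_z(u_0,\dots,u_m)=\theta(zu_0\cdots u_m)\prod_{i=0}^m\theta(u_i/z),\qquad
z\in\mathbb C^*.
\end{equation*}
Apart from a monomial factor, $U$ is the space $V$ for $n=m+1$ and $A=1$, so
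$\dim U=m+2$. For a list $u$ we put
$\Delta(u)=\prod_{i<j}u_j\theta(u_i/u_j)$, which is antisymmetric. We write
$|k|=k_1+\dots+k_m$.

\begin{Theorem}\label{sum}
Let $N_1,\dots,N_m$ be nonnegative integers. Let
$q,\alpha,\beta,t_1,\dots,t_m$ be generic, in the sense that no nonconstant
Laurent monomial in them lies in $p^{\mathbb Z}$. Put $T=t_1\cdots t_m$ and
\begin{equation*}
h(u)=\frac{\theta(qu/\beta,\,T\beta q^{|N|}u)}{\theta(qu/\alpha,\,qT\alpha u)}
\prod_{j=1}^m\frac{\theta(q^{-N_j}u/t_j)}{\theta(qu/t_j)}.
\end{equation*}
For $0\le k_i\le N_i$, write $t=(t_1,\dots,t_m)$,
$s=(t_1q^{k_1},\dots,t_mq^{k_m})$ and
\begin{align*}
\gamma_k&=\frac{\Delta(s)}{\Delta(t)}
\bigg(\frac{\beta q^{|N|}}\alpha\bigg)^{|k|}
\prod_{i=1}^m\prod_{j=0}^{k_i-1}h(t_iq^j),\\
G_k(L)&=\frac{L(t,\alpha)}{L(s,\alpha)}\,
\frac{\prod_{j=0}^{|k|-1}L(s,\alpha q^{-j})
\prod_{j=0}^{|N|-|k|-1}L(s,\beta q^j)}
{\prod_{i=1}^m\prod_{0\le l\le N_i,\,l\ne k_i}L(s,t_iq^l)}.
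\end{align*}
Then, for every $L\in U$ for which no denominator vanishes,
\begin{equation}\label{sumgl}
\sum_{k_1=0}^{N_1}\cdots\sum_{k_m=0}^{N_m}\gamma_k\,G_k(L)=
\frac{(\beta/\alpha,\,T\alpha\beta)_{|N|}}
{\prod_{i=1}^m(qt_i/\alpha,\,qT\alpha t_i)_{N_i}}.
\end{equation}
\end{Theorem}

Consider first $L=L_z$. With $a=Tz$ and $K=|k|$ we have
$L_z(s,u)=\theta(aq^Ku,u/z)\prod_i\theta(s_i/z)$, and therefore
\begin{align}
G_k(L_z)&=(a\alpha,\alpha q^{1-K}/z)_K\,(a\beta q^K,\beta/z)_{|N|-K}
\prod_{i=1}^m\frac{\theta(at_iq^{K+k_i})}
{(at_iq^K)_{N_i+1}(qt_i/z)_{N_i}}\notag\\
&=\frac{(a\beta,\beta/z)_{|N|}}{\prod_i(aqt_i,qt_i/z)_{N_i}}
\bigg(\frac{\alpha q^{1-|N|}}\beta\bigg)^K
\frac{(a\alpha,z/\alpha)_K}{(a\beta,zq^{1-|N|}/\beta)_K}\label{Gz}\\
&\qquad\times\prod_{i=1}^m\frac{\theta(at_iq^{K+k_i})\,(at_i)_K}
{\theta(at_i)\,(at_iq^{1+N_i})_K}.\notag
\end{align}
In this case \eqref{sumgl} is Rosengren's summation \cite[Cor.~5.3]{Ro}, his
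parameters $a,b,c,d,e$ being $Tz$, $T\alpha z$, $z/\alpha$, $q/\beta$,
$T\beta q^{|N|}$. For $m=1$ it is the Frenkel--Turaev sum.

For $m=1$ and general $L$, \eqref{sumgl} has the shape of Abel's formula
\eqref{abel}:
\begin{multline}\label{cft}
\frac{(\beta/\alpha,t\alpha\beta)_N}{(qt/\alpha,qt^2\alpha)_N}=
\sum_{k=0}^N\frac{(q^{-N},qt/\beta,t^2\beta q^N)_k}{(q,qt/\alpha,qt^2\alpha)_k}
\bigg(\frac{\beta q^N}\alpha\bigg)^k\frac{L(t,\alpha)}{L(tq^k,\alpha)}\\\times
\frac{\prod_{j=0}^{k-1}L(tq^k,\alpha q^{-j})
\prod_{j=0}^{N-k-1}L(tq^k,\beta q^j)}
{\prod_{0\le l\le N,\,l\ne k}L(tq^k,tq^l)}.
\end{multline}
As $p\to0$ this becomes a curious extension of Jackson's ${}_8\phi_7$ sum, in
which $L(u,v)$ is any linear combination of $1+uv(u+v)$, $u+v+u^2v^2$ and
$uv$. Next multiply $t$, $\alpha$ and $\beta$ by $\varepsilon$, rescale the
coefficients of $L$, and let $\varepsilon\to0$. The factorials with cubic
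arguments disappear, and $L$ becomes any linear combination of $1$, $u+v$ and
$uv$. Choose
\begin{equation*}
L(u,v)=u+v-b-cuv,\qquad(t,\alpha,\beta)=(q^{-N},aq^N,ad).
\end{equation*}
Then $L(q^{-k},v)=(q^{-k}-b)(1-v/y_k)$, and reversing the order of summation
gives \eqref{gs}. In this limit the cubic of the $L_z$ splits into the conic of
forms $(1-u/z)(1-v/z)$ and the line of forms $1-zuv$. These are the two cases
$bc=1$ and $b,c\to\infty$ mentioned in the introduction.

\begin{proof}[Proof of Theorem~\ref{sum}]
The left-hand side $F(L)$ of \eqref{sumgl} is a rational function on $U$,
homogeneous of degree $0$. We show that it has no poles.

The factor $L(s,\alpha)$ in $G_k$ cancels, against $L(t,\alpha)$ if $k=0$ and
against the factor with $j=0$ otherwise. The other denominators are the linear
functions $\lambda(L)=L(s,v)$, where $v=t_iq^l$ and $l\ne k_i$. Comparing the
zeros of $z\mapsto\lambda(L_z)$, we see that two of them are proportional only
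if the sets $\{s_1,\dots,s_m,v\}$ coincide. So all poles are simple, and each
$\lambda$ occurs in exactly two terms. These are indexed by $k$ and by the
index $k'$ obtained from $k$ on replacing $k_i$ by $l$. We may assume $k_i<l$.
Put $K=|k|$ and $S=s_1\cdots s_m$.

The holomorphic function $f(u)=L(s,u)$ satisfies $f(pu)=f(u)/(Su^2)$. On the
hyperplane $\lambda=0$ it vanishes at $u=v$, and hence
\begin{equation*}
L(s,u)=c(L)\,\theta(u/v,\,uvS)
\end{equation*}
with $c(L)$ independent of $u$. If $k\ne0$, the powers of $c(L)$ cancel in
$\lambda G_k$. If $k=0$, one factor $c(L)$ remains, and it is proportional to
$L(t,\alpha)$. In both cases the restriction of $\lambda G_k$ to the hyperplane
is a constant multiple of $L(t,\alpha)$, and the same is true of
$\lambda G_{k'}$. It therefore suffices to show that the two residues cancel at
one point of the hyperplane where $L(t,\alpha)\ne0$. We take the point $L_z$
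with $z=1/(vS)$. By genericity, $\lambda$ is the only factor of $G_k$ or
$G_{k'}$ which vanishes there.

For arbitrary $z$ put $t_0=1/(Tz)$ and $s_0=t_0q^{-K}$. Using
$\theta(1/x)=-\theta(x)/x$ in \eqref{Gz}, we find that, up to a factor
independent of $k$,
\begin{equation*}
\gamma_kG_k(L_z)\ \propto\ \Delta(s_1,\dots,s_m,s_0)\,
\frac{\prod_{\nu=1}^m\prod_{j=0}^{k_\nu-1}h(t_\nu q^j)}
{\prod_{j=1}^Kh(t_0q^{-j})}.
\end{equation*}
With primes referring to $k'$, this gives
\begin{equation*}
\frac{\gamma_{k'}G_{k'}(L_z)}{\gamma_kG_k(L_z)}=
\frac{\Delta(s_1',\dots,s_m',s_0')}{\Delta(s_1,\dots,s_m,s_0)}\,
\frac{\prod_{j=k_i}^{l-1}h(t_iq^j)}{\prod_{j=1}^{l-k_i}h(s_0q^{-j})}.
\end{equation*}
At $z=1/(vS)$ we have $s_0=t_iq^l=s_i'$ and $s_0'=s_i$. The two products then
consist of the same finite nonzero factors, and the quotient of the $\Delta$'s
is $-1$. So the residues cancel.

Thus $F$ is a polynomial of degree $0$, that is, a constant. We evaluate it at
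$L=L_\alpha$. For $z=\alpha$ the factor $(z/\alpha)_K$ in \eqref{Gz} vanishes
unless $k=0$, and the term with $k=0$ is the right-hand side of \eqref{sumgl}.
\end{proof}

\end{document}
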